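# Short cycles make Zeno behaviours easy to certify

Claude

*Autonomous unpublished manuscript*

**Abstract.** Herbreteau and Srivathsan proved that, given a timed automaton and its LU-extrapolated zone graph, it is NP-complete to decide whether the automaton has a Zeno run, and likewise a non-Zeno run. We give a simpler proof. Each kind of run is witnessed by one short cycle of the input graph, subject to a condition on its guards and resets, so no auxiliary graph is needed. For hardness we use a ring of variables in one case and a ring of clauses in the other. The same cycles also give the polynomial algorithms known for finer abstractions.

## Introduction

A timed automaton [1] may take infinitely many transitions within a bounded time. Such a run is called *Zeno*. A Zeno run is not an acceptable counterexample to a liveness property, and its presence may signal a modelling error. One therefore wants to detect both Zeno and non-Zeno runs.

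Verification tools work on a finite *abstract zone graph*. This graph tells which sequences of transitions can be executed, but it does not record their duration. Herbreteau and Srivathsan [6] asked how hard the two detection problems are once the graph has been built. Their main theorem is that both are NP-complete for the LU-extrapolations of Behrmann et al. [2]. For the finer maximum-bound extrapolations both are polynomial.

In this paper we reprove their theorem, for both problems and both LU-extrapolations. The upper bounds in [6] go through two auxiliary constructions, the guessing zone graph and a variant of the slow zone graph. Their correctness is argued for arbitrary infinite paths. We first extract a single cycle from a run, and only afterwards modify delays. On a periodic path this takes a few lines: shortening delays can only violate lower bounds, lengthening them can only violate upper bounds, and the endangered guards can be read off the cycle.

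The proof uses two outside facts, both also used in [6]. One is the NP-hardness of 3SAT [8]. The other is the soundness of the extrapolations, which makes no claim about the divergence of time.

### Related work

The closest works are [6] and the paper of Herbreteau, Srivathsan and Walukiewicz [7]. We know of no later proof of the theorem. We take from these papers the obstacles to divergence (bounded clocks that are not reset, and zero-checks) and the obstacle to convergence (a clock that is both reset and required to reach 1). The latter goes back to Tripakis [10]. We also take from them the ideas of inserting half a time unit and of capping delays by a geometric sequence. Our contribution is to show that these ideas suffice on a cycle of the input graph, without the constructions built around them.

Deshpande et al. [3] use related conditions on a cycle for a different question, namely whether it can be iterated forever. Our Zenoness reduction adapts the classical device of choosing one literal per clause without conflict, familiar from cliques [8] and paths with forbidden pairs [5]. Our non-Zenoness reduction uses the usual view of satisfiability as a covering problem.

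### Organization of the paper

Section 1 gives the definitions and states the theorem. Its proof occupies Section 2 (hardness) and Section 3 (membership in NP). Section 4, which the theorem does not need, derives the polynomial cases. Section 5 concludes with a comparison of the two proofs.

## 1. Timed automata and the two detection problems

### 1.1. Runs

A *timed automaton* $\mathcal A=(Q,q_0,X,T)$ has finite sets of states $Q$, clocks $X$ and transitions $T$, and an initial state $q_0$. A transition $(q,g,R,q')$ has a guard $g$ and resets the clocks in $R\subseteq X$. A guard is a conjunction of *lower bounds* $x>c$, $x\ge c$ and *upper bounds* $x<c$, $x\le c$, with $c\in\mathbb N$. We read $x=c$ as $x\ge c\wedge x\le c$. A transition

- *bounds* $x$ if its guard contains an upper bound on $x$;
- *checks $x$ for zero* if its guard contains $x\le 0$;
- *lifts* $x$ if its guard contains a lower bound on $x$ with $c\ge1$.

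For a valuation $v\in\mathbb R_{\ge0}^X$, the valuation $v+\delta$ adds $\delta$ to every clock, and $[R]v$ sets the clocks of $R$ to $0$. A *run* is an infinite sequence
$$(q_0,v_0)\xrightarrow{\delta_0,t_0}(q_1,v_1)\xrightarrow{\delta_1,t_1}\cdots$$
with $v_0=\mathbf 0$, delays $\delta_i\ge0$ and transitions $t_i=(q_i,g_i,R_i,q_{i+1})$, such that $v_i+\delta_i\models g_i$ and $v_{i+1}=[R_i](v_i+\delta_i)$. It is *Zeno* if $\sum_i\delta_i<\infty$, and *non-Zeno* otherwise.

The value of $x$ *tested* at step $i$ is
$$(v_i+\delta_i)(x)=\delta_j+\dots+\delta_i, \tag{1}$$
where $j-1$ is the last step before $i$ that resets $x$, and $j=0$ if there is none. Two facts follow at once.

- **(Z)** In a Zeno run, a clock that is reset infinitely often eventually stays below $1$.
- **(NZ)** In a non-Zeno run, a clock that is reset finitely often tends to infinity.

### 1.2. Abstract zone graphs

We add a symbol $0$ to the clocks, standing for the constant zero. A *zone* is a set of valuations defined by constraints $x-y<c$ or $x-y\le c$, where $x,y\in X\cup\{0\}$ and $c\in\mathbb Z$. A non-empty zone is represented by its tightest constraint on each difference $x-y$. We write $c_{xy}\in\mathbb Z\cup\{\infty\}$ for the constant of this constraint. Intersections and implications can be computed in polynomial time on this representation [4].

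The initial zone and the successor of a zone by $t=(q,g,R,q')$ are
$$P_0=\{\mathbf 0+\delta:\delta\ge0\},\qquad \mathrm{Post}_t(Z)=\{[R]v+\delta: v\in Z,\ v\models g,\ \delta\ge0\}.$$

An *abstraction* $\mathfrak a$ maps zones to zones, has finite range and satisfies $Z\subseteq\mathfrak a(Z)$. The graph $ZG^{\mathfrak a}(\mathcal A)$ consists of the nodes reachable from $(q_0,\mathfrak a(P_0))$ by the edges
$$(q,Z)\xrightarrow{t}(q',\mathfrak a(\mathrm{Post}_t(Z))),\qquad\text{where }\mathrm{Post}_t(Z)\neq\emptyset .$$

By induction, every run *follows* a path $(q_0,Z_0)\xrightarrow{t_0}(q_1,Z_1)\xrightarrow{t_1}\cdots$ with the same transitions. Writing $P_{i+1}=\mathrm{Post}_{t_i}(Z_i)$, we have
$$v_i+\delta_i\in P_i\subseteq\mathfrak a(P_i)=Z_i. \tag{2}$$
The abstraction is *sound* if, conversely, every infinite path from the initial node is followed by some run.

### 1.3. Extrapolations

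Let $L(x)$ and $U(x)$ be the largest constants in the lower and in the upper bounds on $x$ in $\mathcal A$, with $\max\emptyset=-\infty$. Put $L(0)=U(0)=0$. The two *LU-extrapolations* [2] treat the constraint on each difference $x-y$, with $x\neq y$, as follows.

- $\mathsf{Extra}_{LU}$ drops it if $c_{xy}>L(x)$. Otherwise, if $-c_{xy}>U(y)$, it replaces it by $x-y<-U(y)$.
- $\mathsf{Extra}^+_{LU}$ drops it if $c_{xy}>L(x)$, or if $-c_{0x}>L(x)$, or if $x\ne0$ and $-c_{0y}>U(y)$. If $x=0$ and $-c_{0y}>U(y)$, it replaces it by $x-y<-U(y)$.

In the remaining cases the constraint is kept. A constraint $x-y<\infty$ is void, and clocks always remain non-negative. Using $M=\max(L,U)$ in place of both $L$ and $U$ gives $\mathsf{Extra}_M$ and $\mathsf{Extra}_M^+$.

**Theorem 1.1** ([2, 9, 11]). *The abstractions $\mathsf{Extra}_{LU}$ and $\mathsf{Extra}^+_{LU}$ are sound, and remain so if the bounds $L$ and $U$ of the clocks are increased.*

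For finite paths this is the basic correctness property of the extrapolations [2]. Infinite paths follow by a standard argument. If every prefix of a sequence of transitions can be executed, then by König's lemma the whole sequence labels a path of the finite region graph, and every such path is realized by a run [1]. Nothing is asserted about the duration of that run.

### 1.4. The main theorem

The *Zenoness problem* $\mathsf{ZP}^{\mathfrak a}$ and the *non-Zenoness problem* $\mathsf{NZP}^{\mathfrak a}$ take $\mathcal A$ and $ZG^{\mathfrak a}(\mathcal A)$ as input. They ask whether $\mathcal A$ has a Zeno run and a non-Zeno run, respectively.

**Theorem 1.2** (Herbreteau and Srivathsan [6]). *For $\mathfrak a=\mathsf{Extra}_{LU}$ and for $\mathfrak a=\mathsf{Extra}^+_{LU}$, both $\mathsf{ZP}^{\mathfrak a}$ and $\mathsf{NZP}^{\mathfrak a}$ are NP-complete.*

## 2. Both problems are NP-hard for LU-extrapolations

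Let $\phi=C_1\wedge\dots\wedge C_n$ be a 3CNF formula over the variables $p_1,\dots,p_k$. We build two automata, each shaped as a ring with initial state $0$. A *lap* is one trip around the ring from this state.

### 2.1. A ring of variables

The automaton $\mathcal V_\phi$ has states $0,\dots,k$ and a clock $x_m$ for each clause $C_m$. Its transitions are
$$i-1\xrightarrow{\ \text{reset }\{x_m\,:\,\lambda\in C_m\}\ }i\qquad(1\le i\le k,\ \lambda\in\{p_i,\neg p_i\}),$$
$$k\xrightarrow{\ x_1\le0\,\wedge\,\dots\,\wedge\,x_n\le0\ }0 .$$
A lap thus chooses an assignment, and resets exactly the clocks of the clauses that this assignment satisfies.

**Lemma 2.1.** *$\mathcal V_\phi$ has a non-Zeno run if and only if $\phi$ is satisfiable.*

*Proof.* Given a satisfying assignment, wait one time unit in state $0$, take the corresponding lap without further delay, and repeat. All clocks are reset during the lap, so the last guard holds.

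Conversely, a non-Zeno run has a positive delay in some lap. All clocks are positive after this delay, and all are zero at the last guard of the lap. So the lap resets every clock, and its assignment satisfies $\phi$. ∎

### 2.2. A ring of clauses

The automaton $\mathcal C_\phi$ has states $0,\dots,n-1$ and a clock $x_\lambda$ for each literal $\lambda$. Its transitions are
$$m-1\xrightarrow{\ x_\lambda\ge1,\ \text{reset }\{x_{\neg\lambda}\}\ }m\bmod n\qquad(1\le m\le n,\ \lambda\in C_m).$$
A lap now chooses one literal $\lambda$ in each clause.

**Lemma 2.2.** *$\mathcal C_\phi$ has a Zeno run if and only if $\phi$ is satisfiable.*

*Proof.* Given a satisfying assignment, choose a true literal in each clause. Wait one time unit, then repeat the corresponding lap forever without delay. Only clocks of true literals are tested, and these are never reset.

Conversely, the literals chosen infinitely often in a Zeno run meet every clause. They do not include both $\lambda$ and $\neg\lambda$, for then $x_\lambda$ would be both reset and lifted infinitely often, contrary to (Z). So some assignment makes them all true. ∎

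### 2.3. The zone graphs

It remains to supply the second part of the input.

**Lemma 2.3.** *For either LU-extrapolation $\mathfrak a$, each of $\mathcal V_\phi$ and $\mathcal C_\phi$ is isomorphic to its abstract zone graph, and all zones in this graph equal $\top=\mathbb R_{\ge0}^X$.*

*Proof.* All guards are satisfiable. So it suffices to show that $\mathfrak a(P)=\top$ when $P$ is $P_0$ or some $\mathrm{Post}_t(\top)$.

In $\mathcal V_\phi$ every clock has $L=-\infty$, so only lower bounds on single clocks can survive extrapolation. They hold at $\mathbf 0\in P$, and hence at every valuation.

In $\mathcal C_\phi$ every clock has $U=-\infty$, so only upper bounds on single clocks can survive. The zone $P$ has none, since it is closed under delay. ∎

Both inputs can therefore be written down in polynomial time. With Lemmas 2.1 and 2.2, this proves the hardness part of Theorem 1.2.

## 3. Certifying Zeno and non-Zeno runs

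Let $\mathfrak a$ be any sound abstraction, and let $G=ZG^{\mathfrak a}(\mathcal A)$ have $N$ nodes. A *cycle* is a non-empty path that ends at its starting node. It may repeat nodes and edges. It resets, bounds or lifts a clock if one of its edges does.

**Definition 3.1** (Shrinkable and stretchable cycles). A cycle is *shrinkable* if it lifts no clock that it resets. It is *stretchable* if

- **(S1)** it resets every clock that it bounds, and
- **(S2)** whenever one of its edges checks a clock for zero, a strictly earlier edge of the cycle resets that clock.

For example, take a cycle of two edges, one resetting $x$ and the other checking $x\le0$. It is shrinkable. It is also stretchable if it starts with the reset, but not if it starts with the check. The starting node is the place where time will be allowed to pass.

The next two lemmas show that these cycles characterize the two kinds of runs.

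**Lemma 3.2.** *If $\mathcal A$ has a Zeno run, then $G$ has a shrinkable cycle. If $\mathcal A$ has a non-Zeno run, then $G$ has a stretchable cycle.*

*Proof.* Let $E$ be the set of edges taken infinitely often by the path that the run follows. As $G$ is finite, this path eventually stays in $E$. So every sufficiently late step $i$ begins a segment $w$ of the path that is a cycle with edge set exactly $E$.

If the run is Zeno, then by (Z) no edge of $E$ lifts a clock reset in $E$. So $w$ is shrinkable.

If the run is non-Zeno, choose $i$ with $\delta_i>0$. By (NZ), no edge of $E$ bounds a clock that is not reset in $E$, which gives (S1). After the delay $\delta_i$ every clock is positive until it is next reset, which gives (S2). ∎

**Lemma 3.3.** *If $G$ has a shrinkable cycle, then $\mathcal A$ has a Zeno run. If $G$ has a stretchable cycle, then $\mathcal A$ has a non-Zeno run.*

*Proof.* Let $w$ be the cycle, and let $u$ be a path from the initial node to its start. By soundness, some run follows $uwww\cdots$. We keep its transitions and change its delays, checking the guards by means of (1).

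*Shrinking.* After the first copy of $w$, replace each delay $\delta_i$ by $\min(\delta_i,2^{-i})$. The total time becomes finite. No tested value increases, and positive values stay positive. So only a lower bound that lifts a clock $x$ could fail. Since $w$ does not reset $x$, the value tested is at least the one tested at the same position in the first copy of $w$. That value is unchanged and satisfies the bound.

*Stretching.* If the run is already non-Zeno, there is nothing to do. Otherwise fix a copy of $w$ from whose start less than $1/2$ time unit elapses in the whole rest of the run. Add $1/2$ to the first delay of every later copy. The total time becomes infinite. No tested value decreases, so only an upper bound on a clock $x$, in one of these later copies, could fail.

- If its constant is $0$, it is a zero-check, since $x<0$ never holds. By (S2), $x$ was last reset within the same copy. The sum (1) then contains no modified delay.
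- If its constant is at least $1$, then by (S1) $x$ was last reset in the same copy or in the preceding one. The sum (1) was therefore below $1/2$, and it contains at most one modified delay. It is now below $1$.

In both cases the bound still holds. ∎

It remains to bound the length of the cycles.

**Lemma 3.4.** *A shortest shrinkable cycle, and a shortest stretchable cycle, have at most $N(|X|+1)$ edges.*

*Proof.* Mark the first edge of the cycle and, for each clock that it resets, the first edge resetting that clock. Removing a closed segment of unmarked edges keeps all first resets and adds no guard. So it preserves each property of Definition 3.1. In a shortest cycle, a block of consecutive unmarked edges therefore repeats no node and has fewer than $N$ edges. Each maximal block follows one of the at most $|X|+1$ marked edges. ∎

*Proof of Theorem 1.2.* Hardness was shown in Section 2. For membership, guess a cycle of $G$ with at most $N(|X|+1)$ edges, and check in polynomial time that it is shrinkable, respectively stretchable. By Lemmas 3.2–3.4 this is correct for every sound abstraction. By Theorem 1.1 it applies to both LU-extrapolations. ∎

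## 4. Polynomial algorithms for finer abstractions

The certificates of Section 3 ignore the zones. When the zones retain enough information, they can replace the guessing. Let $\mathrm{Lf}$ be the set of clocks lifted somewhere in $\mathcal A$, and $\mathrm{Rl}$ the set of clocks checked for zero somewhere in $\mathcal A$. The following two conditions, and the results drawn from them, are due to [6].

**Definition 4.1.** An abstraction $\mathfrak a$ is *lift-safe* if $Z\models x\ge1$ implies $\mathfrak a(Z)\models x\ge1$ for every $x\in\mathrm{Lf}$. It *weakly preserves orders* if $Z\models x\le y$ implies $\mathfrak a(Z)\models x\le y$ whenever $x,y\in\mathrm{Rl}$ and each of them is zero in some valuation of $Z$.

### 4.1. Zenoness

**Proposition 4.2.** *If $\mathfrak a$ is sound and lift-safe, then $\mathsf{ZP}^{\mathfrak a}$ is in P.*

*Proof.* Delete from $G$ every edge, with source zone $Z$ and guard $g$, that resets a clock $x$ such that $Z\wedge g\models x\ge1$. We claim that a cycle remains exactly when $\mathcal A$ has a Zeno run.

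By (Z) and (2), a Zeno run takes deleted edges only finitely often, so a cycle remains.

Conversely, suppose that a cycle both lifts and resets $x$. Go around it from a lifting edge to the first edge that resets $x$, which may be the lifting edge itself. The constraint $x\ge1$ is preserved along the way, both by $\mathrm{Post}$ and by $\mathfrak a$. So that resetting edge is deleted. Every remaining cycle is thus shrinkable, and Lemma 3.3 applies. ∎

### 4.2. Non-Zenoness

As in [6, 7], we keep track of the clocks that are zero. For a given run, put $Y_i=\{x\in\mathrm{Rl}:(v_i+\delta_i)(x)=0\}$. For a zone $Z$ and a clock $y\in\mathrm{Rl}$, put $D(Z,y)=\{x\in\mathrm{Rl}:Z\models x\le y\}$.

**Lemma 4.3.** *If $\mathfrak a$ weakly preserves orders, then each $Y_i$ is empty or equal to some $D(Z_i,y)$.*

*Proof.* Suppose that $Y_i\neq\emptyset$. Take $y\in Y_i$ whose last reset before step $i$ is at the earliest step, counting the start of the run as a reset. By (2), $D(Z_i,y)\subseteq Y_i$.

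Now let $x\in Y_i$, and let $j$ be as in (1). Then $P_j\models x\le y$, since $x$ has just been reset. Steps $j,\dots,i-1$ reset neither $x$ nor $y$. So both clocks are zero in $v_l+\delta_l\in P_l$ for $j\le l\le i$. The constraint $x\le y$ therefore passes from $P_l$ to $Z_l$ by hypothesis. For $l<i$ it passes from $Z_l$ to $P_{l+1}$, because $x-y$ does not change. Hence $x\in D(Z_i,y)$. ∎

**Proposition 4.4.** *If $\mathfrak a$ is sound and weakly preserves orders, then $\mathsf{NZP}^{\mathfrak a}$ is in P.*

*Proof.* Build a graph $H$ on the pairs $(s,Y)$, where $s=(q,Z)$ is a node of $G$ and $Y$ is empty or some $D(Z,y)$. There are at most $N(|\mathrm{Rl}|+1)$ pairs. An edge $s\xrightarrow{t}s'$ with reset set $R$ gives an edge $(s,Y)\xrightarrow{t}(s',Y')$ whenever $Y'\subseteq Y\cup R$ and all clocks that $t$ checks for zero lie in $Y$.

We claim that $\mathcal A$ has a non-Zeno run exactly when $H$ has a cycle that satisfies (S1) and starts at some $(s,\emptyset)$. Along such a cycle, $Y$ contains only clocks already reset on it. So its projection to $G$ is stretchable, and Lemma 3.3 applies. Conversely, by Lemma 4.3 a non-Zeno run follows the path of $H$ through the nodes $((q_i,Z_i),Y_i)$. The proof of Lemma 3.2, applied to this path, gives a cycle with (S1) that starts at a step with $\delta_i>0$. At such a step $Y_i=\emptyset$.

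To find the cycle we use the pruning method of [7]. Compute the strongly connected components of $H$ and delete the edges between them. In each component, delete the edges that bound a clock not reset in that component. Repeat until no edge is deleted. A cycle satisfying (S1) never loses an edge. At the end, a cycle through all edges of a component satisfies (S1). So the answer is positive exactly when an edge leaving some $(s,\emptyset)$ survives. ∎

### 4.3. Extrapolations with larger bounds

**Theorem 4.5.** *Let $\mathfrak a$ be $\mathsf{Extra}_{LU}$ or $\mathsf{Extra}^+_{LU}$, with bounds $L,U$ at least those of $\mathcal A$.*

1. *If $U\ge1$ on $\mathrm{Lf}$, then $\mathsf{ZP}^{\mathfrak a}$ is in P.*
2. *If $L\ge0$ on $\mathrm{Rl}$, then $\mathsf{NZP}^{\mathfrak a}$ is in P.*

*In particular, both problems are in P for $\mathsf{Extra}_M$ and $\mathsf{Extra}^+_M$.*

*Proof.* For the first item, let $y\in\mathrm{Lf}$ and $Z\models y\ge1$. The lower bound on $y$ is kept, or it becomes $y>U(y)\ge1$. So $\mathfrak a$ is lift-safe, and Proposition 4.2 applies.

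For the second item, note that $U\ge0$ always holds on $\mathrm{Rl}$. Let $x,y\in\mathrm{Rl}$ each be zero somewhere in $Z$, and let $Z\models x\le y$. Then $c_{xy}\le0$ and $c_{0x}=c_{0y}=0$, so the constraint on $x-y$ is not dropped. It is kept, or it becomes $x-y<-U(y)\le0$. So $\mathfrak a$ weakly preserves orders, and Proposition 4.4 applies.

Finally, $M\ge1$ on $\mathrm{Lf}$ and $M\ge0$ on $\mathrm{Rl}$. ∎

The least bounds allowed by the two items are the *weak bounds* of [6], up to one correction. There, the bound $U(x)$ of a lifted clock is raised to $1$ only when it equals $-\infty$. Lift-safety requires raising it also when it equals $0$, since otherwise $x\ge1$ is relaxed to $x>0$. This point has no bearing on Theorem 1.2.

## 5. Conclusion

We have proved the NP-completeness theorem of [6] with smaller reductions and without auxiliary graphs. Each reduction in [6] has a phase that chooses an assignment and a phase that traverses the clauses. One phase is enough: the variables for non-Zenoness, and the clauses for Zenoness.

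For membership in NP, Lemmas 3.2–3.4 replace the guess sets, the slow mode, the silent transitions and their correctness proofs. These lemmas use only that $G$ is finite and that its infinite paths from the initial node spell the executable sequences of transitions. They therefore apply unchanged to any graph with this property, whether or not its nodes are zones. We have not revisited the separate PSPACE-completeness result of [6], in which the automaton is the only input.
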